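# The Complexity of Step-Bounded Probabilistic CTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic CTL (PCTL) is the standard branching-time logic for Markov chains. Its satisfiability problem and its strategy synthesis problem for Markov decision processes are both undecidable. Both become decidable in *bounded PCTL*, where every until operator carries a step bound, but their complexity has remained open. We determine it. Satisfiability is EXPTIME-complete for unary step bounds and 2EXPTIME-complete for binary step bounds. Synthesis of randomized history-dependent strategies is NEXPTIME-complete and 2NEXPTIME-complete, respectively. This closes gaps left by Chakraborty and Katoen and by Bordais, Busatto-Gaston, Guha and Raskin. The upper bounds extend to nested path formulas and linear inequalities between probabilities. The lower bounds hold for a fixed decision process and a fixed formula of nesting depth two in which only the step bounds and two thresholds vary.

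**Keywords:** probabilistic temporal logic, satisfiability, strategy synthesis, convexity, complexity

## 1 Introduction

Probabilistic temporal logics specify how likely a system is to behave in a given way, for instance that a request is answered within ten steps with probability at least 0.99. The standard logic of this kind is *probabilistic CTL* (PCTL), which Hansson and Jonsson [13] equipped with step bounds in order to express such deadlines. Checking a PCTL formula on a finite Markov chain is routine. Constructing a system from a formula is much harder. The *satisfiability problem* asks whether a formula holds in some Markov chain. The *synthesis problem* asks whether a given Markov decision process (MDP) has a strategy under which the formula holds. Both problems are undecidable [4, 9].

This paper concerns *bounded PCTL*, in which all until operators have step bounds. Chakraborty and Katoen [7] show that its satisfiability problem is in NEXPTIME when step bounds are counted by their value. Their EXPTIME lower bound refers to the binary encoding, and they pose the gap as an open problem [6, Section 5]. Bordais, Busatto-Gaston, Guha and Raskin [3] study synthesis for *window L-PCTL*, which extends bounded PCTL with linear inequalities. For randomized history-dependent strategies and unary step bounds, they obtain PSPACE-hardness and an EXPSPACE upper bound.

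We close both gaps, for both encodings. In the following table, the earlier upper bounds for binary step bounds result from expanding the bounds into unary.

| Problem | Step bounds | Earlier bounds | This paper |
|---|---|---|---|
| Satisfiability | unary | PSPACE-hard, in NEXPTIME | EXPTIME-complete |
| Satisfiability | binary | EXPTIME-hard, in 2NEXPTIME | 2EXPTIME-complete |
| Synthesis | unary | PSPACE-hard, in EXPSPACE | NEXPTIME-complete |
| Synthesis | binary | PSPACE-hard, in 2EXPSPACE | 2NEXPTIME-complete |

The difference between the two problems comes from convexity. Once we know which threshold formulas hold at each node of a tree model, the remaining conditions are linear in the probabilities of paths. For satisfiability, successors that pass the same threshold tests can be merged, so nothing needs to be guessed. In an MDP, each history has a single continuation, and we have to choose which tests it passes.

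The same convexity is the obstacle to the lower bound for satisfiability. A formula can constrain only averages over successors, so a model may replace one machine configuration by a mixture of others. We prevent this by placing configurations on a parabola. To keep them there, we need a convex relation that certifies stacks of doubly exponential height. We obtain it by repeated squaring, and a variance estimate shows that it certifies no point below the parabola. A second round of squaring then iterates the transition relation of the machine.

**Related Work.** Satisfiability is EXPTIME-complete for qualitative PCTL [5], and decidability is known for several quantitative fragments with unbounded operators [8, 15]. A variant that restricts the model, rather than the formula, is studied in [2]. PCTL synthesis goes back to [1]. Chakraborty and Katoen prove the tree model property of bounded PCTL and PSPACE-completeness of its next-step fragment [7], and observe that rational probabilities suffice [6]. (The preprint [6] also calls their algorithm exponential-time in places; the published bound is NEXPTIME.)

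The closest precursor of our lower bound is the undecidability proof of Chodil and Kučera [9]. They encode counter values as extreme points of a convex region so that averaging is harmless. They also force large models with a fixed formula whose thresholds vary. We use both ideas, with a different encoding that allows $2^N$ machine steps to be checked within horizon $O(N)$. Repeated squaring is due to Savitch [17] and was applied to real addition by Fischer and Rabin [11]. Encoding stacks as reals with gaps between the digits is standard [19]. Our upper bounds use path probabilities as variables, as in the sequence form of games [14]. They treat conditional strict inequalities by a device familiar from finite model reasoning [16].

**Organization.** Section 2 recalls the logic, and Section 3 proves the upper bounds. Section 4 simulates machines by convex relations, and Section 5 expresses this simulation in bounded PCTL. Section 6 discusses model size and nesting depth. Proofs that are only sketched in the body are given in full in the appendix.

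## 2 Bounded Probabilistic CTL

**Syntax.** The formulas of *bounded PCTL* are given by

$$\phi ::= a \mid \neg\phi \mid \phi\wedge\phi \mid \mathsf P_{\triangleright p}[\mathsf X\phi] \mid \mathsf P_{\triangleright p}[\phi\,\mathsf U^{\le k}\phi],$$

where $a$ is an atom, $\triangleright\in\{\ge,>\}$, $p\in[0,1]\cap\mathbb Q$ and $k\in\mathbb N$. We write $\mathsf F^{\le k}\phi$ for $\top\,\mathsf U^{\le k}\phi$, and $\mathsf P_{=p}[\pi]$ for $\mathsf P_{\ge p}[\pi]\wedge\neg\mathsf P_{>p}[\pi]$. The *nesting depth* of a formula is the maximal number of nested $\mathsf P$-operators.

We prove the upper bounds for the *extended logic*, whose state formulas $\phi$ and path formulas $\pi$ are given by

$$\phi ::= a \mid \neg\phi \mid \phi\wedge\phi \mid \textstyle\sum_j c_j\,\mathsf P[\pi_j]\triangleright c, \qquad \pi ::= \phi \mid \neg\pi \mid \pi\wedge\pi \mid \mathsf X^k\pi \mid \pi\,\mathsf U^{\le k}\pi,$$

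with rational $c_j,c$. Rational constants are always written in binary. In the upper bounds, shared subformulas may be counted only once, so the extended logic also covers window L-PCTL with its weak until operator.

The *horizon* $\operatorname{hor}$ of an atom is $0$. For a Boolean combination or a probability inequality, it is the maximum of the horizons of the arguments. The operators $\mathsf X^k$ and $\mathsf U^{\le k}$ add $k$ to this maximum. A formula of size $n$ has horizon at most $n$ for unary step bounds, and at most $2^n$ for binary ones.

**Semantics.** A *Markov chain* consists of a countable set of states labelled with sets of atoms, an initial state, and transition probabilities $\mu(s,s')$. Successors and reachability always refer to transitions of positive probability. We write $\Pr_s[\pi]$ for the probability that a run from $s$ satisfies $\pi$.

A run satisfies a state formula if its first state does. It satisfies $\mathsf X^k\pi$ if its suffix from position $k$ satisfies $\pi$. It satisfies $\pi\,\mathsf U^{\le k}\pi'$ if, for some $j\le k$, the suffix from position $j$ satisfies $\pi'$ and all earlier suffixes satisfy $\pi$. A state $s$ satisfies $\sum_j c_j\mathsf P[\pi_j]\triangleright c$ if $\sum_j c_j\Pr_s[\pi_j]\triangleright c$. A chain satisfies a formula if its initial state does.

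**Strategies.** An *MDP* $\mathcal M$ has finitely many labelled states, an initial state, finite nonempty sets of enabled actions, and rational probabilities $\mu(s,\alpha,s')$. A *history* is a finite path $\rho=s_0\alpha_0s_1\ldots s_t$ from the initial state. A *strategy* $\sigma$ maps each history to a distribution over the actions enabled in its last state.

As in [3], the states of the induced chain $\mathcal M[\sigma]$ are the histories, each labelled like its last state. The chain moves from $\rho$ to $\rho\alpha s$ with probability $\sigma(\rho)(\alpha)\,\mu(s_t,\alpha,s)$. The synthesis problem asks whether $\mathcal M[\sigma]\models\Phi$ for some $\sigma$.

**Example 2.1.** Consider the formula

$$\mathsf P_{=1}\big[\mathsf X(\mathsf P_{=0}[\mathsf Xa]\vee\mathsf P_{=1}[\mathsf Xa])\big]\wedge\mathsf P_{=1/2}[\mathsf F^{\le2}a].$$

Take an MDP that moves from $s_0$ to $s_1$ and then chooses between two absorbing states, one of which is the only state labelled $a$. No strategy satisfies the formula, since the probability of reaching $a$ would have to be $0$ or $1$. The formula is nevertheless satisfiable: split $s_1$ into two equally likely copies that make opposite choices.

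## 3 Weighted Type Trees

Fix a formula $\Phi$ of the extended logic, of size $n$ and horizon $H$. A *type* is a set of state subformulas of $\Phi$ that respects the Boolean connectives. We evaluate a path subformula $\pi$ on a sequence $\tau_0\ldots\tau_m$ of types, where $m\ge\operatorname{hor}(\pi)$, by reading a state formula $\psi$ at position $i$ as the statement $\psi\in\tau_i$. Induction on $\pi$ shows that

$$\text{the evaluation of }\pi\text{ inspects }\psi\text{ at position }i\text{ only if }i+\operatorname{hor}(\psi)\le\operatorname{hor}(\pi).\tag{1}$$

**Definition 3.1.** A *type tree* is a finite tree with all leaves at depth $H$ in which every node $w$ has a type $\tau(w)$. A *weighting* assigns a number $y(w)\ge0$ to every node, such that the weight of an inner node is the sum of the weights of its children.

For a node $w$ at depth $t$ and a subformula $\theta=(\sum_jc_j\mathsf P[\pi_j]\triangleright c)$ with $\operatorname{hor}(\theta)\le H-t$, put

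$$\Lambda_{w,\theta}(y)=\sum_{\ell\text{ leaf below }w}y(\ell)\Big(\sum_jc_j\,[\tau(w,\ell)\models\pi_j]-c\Big).$$

Here $\tau(w,\ell)$ is the sequence of types from $w$ to $\ell$, and $[\cdot]\in\{0,1\}$ is the truth value. The weighting is *coherent* if, for all such $w,\theta$ with $y(w)>0$, we have $\Lambda_{w,\theta}(y)\triangleright0$ iff $\theta\in\tau(w)$.

**Lemma 3.2.** *Let $y$ be coherent. Consider a Markov chain whose states include the nodes of positive weight, labelled in agreement with their types. Suppose that each such inner node $w$ moves to each child $w'$ with probability $y(w')/y(w)$. If $w$ has depth $t$ and $y(w)>0$, then $w\models\phi$ iff $\phi\in\tau(w)$, for all state subformulas $\phi$ of horizon at most $H-t$.*

*Proof (sketch).* Use induction on $\phi$. By (1), the value $\Lambda_{w,\theta}(y)/y(w)$ is the difference of the two sides of $\theta$ at $w$. ∎

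**Lemma 3.3.** *Given $\Phi$, a type tree, and homogeneous rational linear equations on the weights, one can decide in polynomial time whether some coherent weighting with positive root weight satisfies the equations. If so, there is a rational one.*

*Proof (sketch).* The conditions consist of a polyhedral cone and implications of the form $y(w)>0\Rightarrow g(y)>0$, where $g$ is linear and nonnegative on the cone. Whenever such a $g$ vanishes on the cone, add the equation $y(w)=0$. When this process stops, a sum of witnesses satisfies all implications. ∎

**Theorem 3.4.**

1. *Satisfiability of $\Phi$ is decidable in time $2^{O(n(H+1))}$. If $\Phi$ is satisfiable, then it has a model with rational probabilities and $2^{O(n(H+1))}$ states.*
2. *Synthesis for $\Phi$ and an MDP of size $m\ge2$ is decidable in nondeterministic time $(n\cdot m^{H+1})^{O(1)}$.*

*Proof.* (1) For each type $\tau_0$ containing $\Phi$, form the tree of all type sequences of length at most $H+1$ that start with $\tau_0$. The type of a sequence is its last entry. This tree has at most $(H+1)2^{nH}$ nodes. By Lemma 3.3, it suffices to show that $\Phi$ is satisfiable iff one of these trees has a coherent weighting with positive root weight.

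Given such a weighting, put self-loops on the leaves and apply Lemma 3.2.

Conversely, take a model and give each state the type consisting of the state subformulas that it satisfies. Let $y(w)$ be the probability that a run begins with the type sequence $w$. By (1) and the Markov property,

$$\Lambda_{w,\theta}(y)=\sum_\rho\Pr(\rho)\Big(\sum_jc_j\Pr\nolimits_{\operatorname{last}(\rho)}[\pi_j]-c\Big),$$

where $\rho$ ranges over the initial paths of positive probability with type sequence $w$. All these paths end in states of type $\tau(w)$. Hence all bracketed terms satisfy $\triangleright\,0$ if $\theta\in\tau(w)$, and none does otherwise. Both conditions are preserved by positive combinations, so $y$ is coherent.

(2) Form the tree of histories with at most $H$ steps. Guess a type for each history that agrees with its label, such that the type of the root contains $\Phi$. Apply Lemma 3.3 with the equations

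$$y(\rho\alpha s)=\mu(\operatorname{last}(\rho),\alpha,s)\sum_{s'}y(\rho\alpha s').$$

Given a solution, put $\sigma(\rho)(\alpha)=\sum_{s'}y(\rho\alpha s')/y(\rho)$ at inner nodes of positive weight, and define $\sigma$ arbitrarily elsewhere. Then $\mathcal M[\sigma]\models\Phi$ by Lemma 3.2. Conversely, if $\mathcal M[\sigma]\models\Phi$, then the actual types and probabilities of the histories form a solution, by the computation in part (1). ∎

## 4 Computing with Convex Relations

We now prepare the lower bounds. This section involves no logic: it describes machine runs by nested linear constraints, in a way that survives taking convex hulls.

**Stack machines.** Let $\Gamma=\{0,\dots,g-1\}$. A *stack* is an infinite sequence over $\Gamma$ that is eventually $0$. Its *height* is the position of its last nonzero symbol. The empty stack, of height $0$, is denoted $\mathbf 0$. A *configuration* is a pair of stacks.

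A *stack machine* is a finite set of *instructions* $(\alpha,\beta,\alpha',\beta')\in(\Gamma^*)^4$. Such an instruction permits the steps $(\alpha l,\beta r)\to(\alpha'l,\beta'r)$ for all stacks $l,r$. The machine is *deterministic* if every configuration has at most one successor. Fix a stack machine and a number $N\ge1$.

**Encoding.** Put $B=2g$, $Q=[0,1]^2$ and $D=Q\times Q$. For a stack $l=a_1a_2\ldots$, define

$$\operatorname{val}(l)=\sum_{i\ge1}2a_iB^{-i}\in[0,1],\qquad\operatorname{enc}(l)=(\operatorname{val}(l),\operatorname{val}(l)^2)\in Q.$$

For a configuration, put $\operatorname{enc}(l,r)=(\operatorname{enc}(l),\operatorname{enc}(r))\in D$. Pushing a symbol $a$ corresponds to the injective affine map

$$A_a\colon Q\to Q,\qquad A_a(u,v)=\Big(\frac{2a+u}{B},\ \frac{4a^2+4au+v}{B^2}\Big),$$

in the sense that $A_a(\operatorname{enc}(l))=\operatorname{enc}(al)$. For a word $\alpha=a_1\ldots a_m$, put $A_\alpha=A_{a_1}\circ\dots\circ A_{a_m}$.

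The *defect* of a point is $\delta(u,v)=v-u^2$. Let $K$ be the convex set $\{p\in Q\mid\delta(p)\ge0\}$. We have $\delta(A_ap)=\delta(p)/B^2$, so each $A_a$ maps $K$ into itself. For a finite convex combination of points $p_i=(u_i,v_i)$, the variance formula gives

$$\delta\Big(\sum_i\lambda_ip_i\Big)=\sum_i\lambda_i\delta(p_i)+\frac12\sum_{i,j}\lambda_i\lambda_j(u_i-u_j)^2.\tag{2}$$

**Example 4.1.** Let $g=3$. Then $\operatorname{val}(1\mathbf 0)=1/3$ is the average of $\operatorname{val}(\mathbf 0)=0$ and $\operatorname{val}(2\mathbf 0)=2/3$. If we used values alone, a stack with top symbol $1$ could be processed as a mixture of stacks with top symbols $0$ and $2$. The second coordinate exposes the mixture, whose defect is $1/9$.

**Lemma 4.2.** *Suppose that $\operatorname{enc}(l)=\sum_i\lambda_iA_{\alpha_i}(p_i)$ is a finite convex combination with all $\lambda_i>0$ and all $p_i\in K$. Then for each $i$ there is a stack $l_i$ such that $l=\alpha_il_i$ and $p_i=\operatorname{enc}(l_i)$.*

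*Proof.* The point $\operatorname{enc}(l)$ has defect $0$. By (2), all points $A_{\alpha_i}(p_i)$ have defect $0$ and the same first coordinate. Thus they all equal $\operatorname{enc}(l)$.

Now suppose that $\operatorname{enc}(l)=A_a(p)$ with $p\in Q$. Then $\operatorname{val}(l)\in[2a/B,(2a+1)/B]$. These intervals are pairwise disjoint, and $\operatorname{val}(l)$ lies in the one that belongs to the first symbol of $l$. Hence $l=al'$, and $p=\operatorname{enc}(l')$ by injectivity of $A_a$. The claim follows by induction on the length of $\alpha_i$. ∎

The same digit argument shows that $\operatorname{enc}$ is injective.

To use Lemma 4.2, we need to certify membership in $K$ by linear constraints. We regard subsets of $V=D\times D=[0,1]^8$ as binary relations on $D$, and write $R^m$ for the $m$-fold composite of $R$. Composites of convex relations are convex. Put

$$\mathrm{Base}=\{((p,q),(A_ap,A_bq))\mid p,q\in Q,\ a,b\in\Gamma\}.$$

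A step in the convex hull of $\mathrm{Base}$ may split a point of $K$ into components outside $K$ and push different symbols on them. The next lemma shows that the result nevertheless stays in $K$.

**Lemma 4.3.** *If $(0,(p,q))\in(\operatorname{conv}\mathrm{Base})^m$ for some $m\ge1$, then $p,q\in K$.*

*Proof.* The two stacks are treated alike, so consider the first. A single step leads from a point $p=\sum_i\lambda_ip_i$ to $p'=\sum_i\lambda_iA_{a_i}p_i$, where $p_i=(u_i,v_i)\in Q$. Let $u_i'=(2a_i+u_i)/B$ be the first coordinate of $A_{a_i}p_i$. Then

$$|u_i'-u_j'|\ge|u_i-u_j|/B.$$

Indeed, equality holds if $a_i=a_j$, and otherwise the left side is at least $1/B$. Applying (2) to $p'$ and to $p$ yields $\delta(p')\ge\delta(p)/B^2$. The initial point $0$ has defect $0$, so the defect remains nonnegative. ∎

**Definition 4.4.** A *rule* is a rational polytope $\Pi\subseteq V^3$. For a finite set $\Delta$ of rules and $R\subseteq V$, put

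$$\Delta(R)=\{x\mid(x,y,z)\in\Pi\text{ for some }\Pi\in\Delta\text{ and }y,z\in R\}.$$

We use four sets of rules, which depend only on the machine.

- The set $\Delta_1=\Delta_3$ consists of the single rule $\{((d,d''),(d,d'),(d',d''))\mid d,d',d''\in D\}$. Thus $\Delta_1(R)=R^2$.
- The set $\Delta_2$ has one rule for each instruction $(\alpha,\beta,\alpha',\beta')$. This rule consists of the triples $(x,y,y)$ with $x=((A_\alpha p,A_\beta q),(A_{\alpha'}p,A_{\beta'}q))$ and $y=(0,(p,q))$, for $p,q\in Q$.
- The set $\Delta_4$ has one rule for each pair $a,b\in\Gamma$. This rule consists of the triples $(x,0,0)$ with $x=((p,q),(A_ap,A_bq))$, for $p,q\in Q$. Thus $\Delta_4(V)=\mathrm{Base}$.

Put $T=2N+1$. Let $\kappa(t)$ be $1$ for $0\le t<N$, $2$ for $t=N$, $3$ for $N<t<T$, and $4$ for $t=T$. Starting from $E_{T+1}=C_{T+1}=V$, define the *exact* and the *convex* relations by

$$E_t=\Delta_{\kappa(t)}(E_{t+1}),\qquad C_t=\operatorname{conv}\Delta_{\kappa(t)}(C_{t+1}).$$

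Each $C_t$ is compact and convex, and $E_t\subseteq C_t$. Unfolding the definition gives

$$E_{N+1}=\mathrm{Base}^{2^N},\qquad C_{N+1}=(\operatorname{conv}\mathrm{Base})^{2^N},$$

and, for $t\le N$,

$$E_t=\Delta_2(E_{N+1})^{2^{N-t}},\qquad C_t=(\operatorname{conv}\Delta_2(C_{N+1}))^{2^{N-t}}.$$

**Proposition 4.5.** *Let $\gamma,\gamma'$ be configurations and $t\le N$.*

1. *If $\gamma$ reaches $\gamma'$ in exactly $2^N$ steps with all stacks of height at most $2^N$, then $(\operatorname{enc}\gamma,\operatorname{enc}\gamma')\in E_0$.*
2. *If $(\operatorname{enc}\gamma,d)\in E_t$, then $d$ encodes a configuration reachable from $\gamma$ in exactly $2^{N-t}$ steps.*
3. *If the machine is deterministic, then (2) also holds with $C_t$ in place of $E_t$.*

*Proof.* (1) Consider a step $(\alpha l,\beta r)\to(\alpha'l,\beta'r)$ of the run. The stacks $l,r$ have height at most $2^N$. Hence both arise from $\mathbf 0$ by exactly $2^N$ pushes, starting with pushes of $0$ if necessary. Therefore $(0,\operatorname{enc}(l,r))\in E_{N+1}$, and the encoded step belongs to $\Delta_2(E_{N+1})$. Now compose the $2^N$ steps.

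(2), (3) Suppose that $(\operatorname{enc}\gamma,d)$ is a finite convex combination, with positive coefficients, of points of $\Delta_2(C_{N+1})$. The $i$-th point comes from an instruction and a pair $(p_i,q_i)$ with $(0,(p_i,q_i))\in C_{N+1}$. By Lemma 4.3, we have $p_i,q_i\in K$. Lemma 4.2, applied to both stacks, shows that the $i$-th instruction applies to $\gamma$. It also shows that the $i$-th point equals $(\operatorname{enc}\gamma,\operatorname{enc}\gamma_i)$, where $\gamma_i$ is the resulting successor.

In case (2), there is only one point. In case (3), all $\gamma_i$ coincide. In both cases, $d$ encodes a successor of $\gamma$. The claims follow by induction along the $2^{N-t}$ factors of the composite. ∎

## 5 From Convex Relations to Formulas

We next construct an MDP $\mathcal M$ and a formula whose strategies describe $E_0$ and whose arbitrary models are confined to $C_0$. The intended model is a binary tree. Each node selects a triple $(x,y,z)$ from a rule by randomizing over the vertices of that rule. Threshold formulas then equate $y$ and $z$ with the first components selected by the two children.

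**The decision process.** Let $k\in\{1,2,3,4\}$ range over *kinds*, $e\in\{0,1\}$ over *parities*, $b\in\{\mathsf L,\mathsf R\}$ over *sides*, and $i\in\{1,\dots,8\}$ over the coordinates of $V$. The MDP has the following states and actions.

- A *node* $\mathsf{node}(k,e,b)$ with $k\le3$ has one action for each possible next kind $k'$. Kind $1$ may be followed by $1$ or $2$, kind $2$ by $3$, and kind $3$ by $3$ or $4$. The action $k'$ leads with probability $1/3$ each to $\mathsf{choose}(k,e,b)$, $\mathsf{node}(k',1-e,\mathsf L)$ and $\mathsf{node}(k',1-e,\mathsf R)$.
- A node $\mathsf{node}(4,e,b)$ has one action. It leads to $\mathsf{choose}(4,e,b)$ with probability $1/3$ and otherwise to $\mathsf{sink}$.
- A *chooser* $\mathsf{choose}(k,e,b)$ has one action for each rule $\Pi\in\Delta_k$ and each vertex $\xi$ of $\Pi$. This action leads with probability $1$ to $\mathsf{vert}(k,e,b,\Pi,\xi)$.
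- A *vertex state* $\mathsf{vert}(k,e,b,\Pi,\xi)$ with $\xi=(x,y,z)$ has one action. For each $i$, it leads to $\mathsf{out}(e,\mathsf L,i)$ with probability $y_i/72$, to $\mathsf{out}(e,\mathsf R,i)$ with probability $z_i/72$, and to $\mathsf{out}(1-e,b,i)$ with probability $(1-x_i)/24$. These probabilities sum to at most $5/9$, and the remainder goes to $\mathsf{sink}$.
- The *outputs* $\mathsf{out}(e,b,i)$ and the state $\mathsf{sink}$ have one action, which leads to $\mathsf{sink}$.

The initial state is $\mathsf{node}(1,0,\mathsf L)$. Each state is labelled by a single atom, which we identify with the state. The MDP depends on the machine but not on $N$.

**The formula.** Let $\mathsf{nd}$ be the disjunction of all node atoms and $\mathsf{nd}_k$ the disjunction of those of kind $k$. Let $\mathsf{vt}_\Pi$ be the disjunction of all vertex atoms with rule $\Pi$. The *local formula* $\psi$ is the conjunction of all instances of the following:

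- **(L1)** exactly one of the atoms of $\mathcal M$ holds;
- **(L2)** $m\to\bigvee_{\alpha}\bigwedge_{m'}\mathsf P_{=\mu(m,\alpha,m')}[\mathsf Xm']$, for each state $m$ that is not a chooser, where $\alpha$ ranges over the actions enabled at $m$ and $m'$ over all states;
- **(L3)** $\mathsf{choose}(k,e,b)\to\mathsf P_{=1}[\mathsf X\bigvee_{\Pi,\xi}\mathsf{vert}(k,e,b,\Pi,\xi)]$;
- **(L4)** $\mathsf{nd}_k\to\bigvee_{\Pi\in\Delta_k}\mathsf P_{=1/3}[\mathsf F^{\le2}\mathsf{vt}_\Pi]$;
- **(L5)** $\mathsf{node}(k,e,b)\to\bigwedge_{b',i}\mathsf P_{=1/216}[\mathsf F^{\le4}\mathsf{out}(e,b',i)]$, for $k\le3$.

The *timing formula* $\chi_N$ is

$$\mathsf P_{=0}[\mathsf F^{\le N-1}\mathsf{nd}_2]\wedge\mathsf P_{=1}[\mathsf F^{\le N}(\mathsf{nd}_2\vee\neg\mathsf{nd})]\wedge\mathsf P_{=0}[\mathsf F^{\le T-1}\mathsf{nd}_4]\wedge\mathsf P_{=1}[\mathsf F^{\le T}(\mathsf{nd}_4\vee\neg\mathsf{nd})].$$

For a rational point $x^*\in V$, put

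$$\Phi_{N,x^*}=\mathsf{node}(1,0,\mathsf L)\ \wedge\ \mathsf P_{=0}[\mathsf F^{\le T+3}\neg\psi]\ \wedge\ \chi_N\ \wedge\ \bigwedge_{i=1}^8\mathsf P_{=(1-x_i^*)/72}[\mathsf F^{\le3}\mathsf{out}(1,\mathsf L,i)].$$

This is a bounded PCTL formula of nesting depth two.

**Definition 5.1.** A Markov chain is *well-formed* if its initial state satisfies $\mathsf{node}(1,0,\mathsf L)$ and (L1)–(L3) hold at all states reachable within $T+3$ steps. In such a chain, we classify these states by their atoms. For $t\le T$, a *$t$-node* is a node reachable in exactly $t$ steps. For a $t$-node $s$, put

$$(x(s),y(s),z(s))=3\sum_{s'\text{ chooser}}\ \sum_{s''}\mu(s,s')\,\mu(s',s'')\,\xi(s''),\tag{3}$$

where $\xi(s'')$ is the vertex named by the atom of $s''$. If $t<T$ and $s$ has kind at most $3$, also put

$$x^{b}(s)=3\sum_{s'\text{ node of side }b}\mu(s,s')\,x(s').$$

By (L2) and (L3), both expressions are convex combinations.

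**Lemma 5.2.** *In a well-formed chain, let $s$ be a $t$-node of parity $e$ and side $b$.*

1. *The formula $\chi_N$ holds at the initial state iff, for all $t'\le T$, every $t'$-node has kind $\kappa(t')$.*
2. *We have $\Pr_s[\mathsf F^{\le2}\mathsf{vt}_\Pi]=1/3$ iff all vertex states that contribute to (3) have rule $\Pi$.*
3. *We have $\Pr_s[\mathsf F^{\le3}\mathsf{out}(1-e,b,i)]=(1-x_i(s))/72$.*
4. *If $t<T$ and $s$ has kind at most $3$, then (L5) holds at $s$ iff $y(s)=x^{\mathsf L}(s)$ and $z(s)=x^{\mathsf R}(s)$.*

*Proof (sketch).* The main point is (4). Within four steps, $\mathsf{out}(e,\mathsf L,i)$ is reached only through the choosers of $s$ or those of its left successors. These routes contribute $y_i(s)/216$ and $(1-x_i^{\mathsf L}(s))/216$, respectively. ∎

**Proposition 5.3.**

1. *If $\Phi_{N,x^*}$ is satisfiable, then $x^*\in C_0$.*
2. *Some strategy $\sigma$ satisfies $\mathcal M[\sigma]\models\Phi_{N,x^*}$ iff $x^*\in E_0$.*

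*Proof.* (1) A model of $\Phi_{N,x^*}$ is well-formed, and $\psi$ holds at all its $t$-nodes. We show by downward induction on $t$ that $x(s)\in C_t$ for every $t$-node $s$.

By Lemma 5.2(1), the node $s$ has kind $\kappa(t)$. By (L4) and Lemma 5.2(2), the triple $(x(s),y(s),z(s))$ lies in a single rule of $\Delta_{\kappa(t)}$. It remains to show that $y(s),z(s)\in C_{t+1}$. This is trivial for $t=T$. For $t<T$, Lemma 5.2(4) expresses $y(s)$ and $z(s)$ as countable convex combinations of points $x(s')$, where the $s'$ are $(t+1)$-nodes. These points lie in the closed convex set $C_{t+1}$ by induction, and hence so do the combinations.

Finally, the last conjunct of $\Phi_{N,x^*}$ and Lemma 5.2(3) give $x(s_0)=x^*$ at the initial state $s_0$.

(2) Suppose that $\mathcal M[\sigma]\models\Phi_{N,x^*}$, and let $\rho$ be a $t$-node of parity $e$ with $t<T$. By (L2), there is a kind $k'$ such that $\rho$ moves to the atom $\mathsf{node}(k',1-e,\mathsf L)$ with probability $1/3$. This probability equals $\sigma(\rho)(k')/3$, so $\sigma$ plays $k'$ with probability $1$. Thus $\rho$ has exactly one successor node on each side. The convex combinations $x^{\mathsf L}(\rho)$ and $x^{\mathsf R}(\rho)$ therefore have one term each, and the induction in part (1) goes through with $E_t$ in place of $C_t$.

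Conversely, let $x^*\in E_0$. Unfolding the definition of $E_0$ gives, for every word $u\in\{\mathsf L,\mathsf R\}^{\le T}$, a rule $\Pi_u\in\Delta_{\kappa(|u|)}$ and a triple $(x_u,y_u,z_u)\in\Pi_u$, such that

$$x_\varepsilon=x^*,\qquad x_{u\mathsf L}=y_u,\qquad x_{u\mathsf R}=z_u\qquad(|u|<T).$$

At the node reached by taking the sides $u$, with $|u|<T$, play the action $\kappa(|u|+1)$. At the chooser of the node reached by $u$, with $|u|\le T$, play vertices of $\Pi_u$ with probabilities that average to $(x_u,y_u,z_u)$. The induced chain is well-formed. Its reachable nodes are exactly those just described, and their triples (3) are the prescribed ones. Lemma 5.2 now yields $\chi_N$, (L4), (L5) and the last conjunct. ∎

It remains to choose the machine.

**Lemma 5.4.** *For every language in (N)EXPTIME or 2(N)EXPTIME, there are a stack machine, a configuration $\gamma_+$ and a polynomial $p$ with the following properties. For an input $w$, put $N=p(|w|)$ in the singly exponential case and $N=2^{p(|w|)}$ in the doubly exponential case. Put $\gamma_w=(\mathbf 0,q_0w\mathbf 0)$, where $q_0$ is a fixed symbol.*

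1. *The word $w$ is in the language iff $\gamma_w$ reaches $\gamma_+$ in exactly $2^N$ steps. In that case, some such run has all stacks of height at most $2^N$.*
2. *For the deterministic classes, the machine is deterministic.*

*Proof (sketch).* Store the two halves of a Turing tape on the stacks, and let the accepting configuration idle. ∎

**Theorem 5.5.** *For bounded PCTL, and for the extended logic:*

1. *Satisfiability is EXPTIME-complete for unary step bounds and 2EXPTIME-complete for binary step bounds.*
2. *Synthesis is NEXPTIME-complete for unary step bounds and 2NEXPTIME-complete for binary step bounds.*

*Each lower bound holds for a fixed bounded PCTL formula of nesting depth two in which only step bounds and two thresholds vary. The lower bounds for synthesis hold for a fixed MDP.*

*Proof.* The upper bounds follow from Theorem 3.4, since $H\le n$ for unary step bounds and $H\le2^n$ for binary ones.

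For each lower bound, apply Lemma 5.4 to a complete language for the class. Map an input $w$ to $\Phi_{N,x^*}$, where $x^*=(\operatorname{enc}\gamma_w,\operatorname{enc}\gamma_+)$. The point $x^*$ has $O(|w|+1)$ bits, and only two of its coordinates depend on $w$. All step bounds are $O(N)$. Thus the formula is computable in polynomial time in the respective encoding.

If $w$ is in the language, then $x^*\in E_0$ by Proposition 4.5(1). By Proposition 5.3(2), some strategy satisfies the formula, which in particular is satisfiable.

If some strategy satisfies the formula, then $x^*\in E_0$, and $w$ is in the language by Proposition 4.5(2). This proves hardness of synthesis.

If the formula is satisfiable and the machine is deterministic, then $x^*\in C_0$ by Proposition 5.3(1), and $w$ is in the language by Proposition 4.5(3). This proves hardness of satisfiability. ∎

**Remark 5.6.** In [3], every action is enabled in every state. To match this convention, send all actions that we have not specified to a fresh absorbing state without atoms. Clause (L1) forbids visiting this state within $T+3$ steps, so Proposition 5.3 is unaffected. Hence randomized history-dependent synthesis for window L-PCTL, as defined in [3], is NEXPTIME-complete.

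## 6 Model Size and Nesting Depth

We record two complements. The first shows that the size of the models in Theorem 3.4 is necessarily exponential for unary step bounds and doubly exponential for binary ones.

**Proposition 6.1.** *For every $N\ge1$, there is a satisfiable bounded PCTL formula all of whose models have at least $2^N$ states. Its size is $O(N)$ for unary step bounds and $O(1+\log N)$ for binary ones.*

*Proof (sketch).* Use a machine that keeps pushing the same symbol. Encoded configurations are extreme points, so each of the first $2^N$ configurations occurs at some $N$-node of the model. ∎

The second shows that nesting depth two is the least depth at which the lower bounds for satisfiability can hold, unless the classes involved collapse to NP. Its proof represents runs by Boolean vectors and applies Carathéodory's theorem, as is done for probability formulas in [10] and for quantitative modalities in [12].

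**Proposition 6.2.** *Satisfiability of bounded PCTL formulas of nesting depth at most one is NP-complete, for both encodings of step bounds.*

*Proof (sketch).* A formula with $m$ path subformulas needs only $m+1$ runs. Each run can be compressed to at most $m+2$ blocks of equal labels. ∎

## 7 Conclusions and Future Work

We have determined the complexity of satisfiability and of randomized history-dependent synthesis for bounded PCTL, with unary and with binary step bounds. Both problems reduce to linear conditions on a tree of types. For satisfiability, convexity removes the need to guess the types. It does not prevent a formula of horizon $O(N)$ from checking $2^N$ steps of a deterministic computation. In particular, by the time hierarchy theorem, satisfiability with binary step bounds has no exponential-time algorithm.

Our results do not cover memoryless randomized strategies, where the bounds in [3] are Sqrt-Sum-hardness and PSPACE. There, the same probabilities must be reused after different histories, which destroys linearity. Stochastic games with bounded PCTL objectives are a further direction, since the path probabilities then depend on the choices of two players.

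## A Appendix: Additional Details and Omitted Proofs

We use two standard facts [18]. First, feasibility of a rational system of linear inequalities is decidable in polynomial time, and a feasible system has a rational solution computable in polynomial time. Second, by Carathéodory's theorem, a point in the convex hull of a subset of $\mathbb R^m$ is a convex combination of at most $m+1$ of its elements.

**Proof of Lemma 3.2.** We use induction on $\phi$, simultaneously for all nodes. The atomic and Boolean cases are immediate.

Let $\theta=(\sum_jc_j\mathsf P[\pi_j]\triangleright c)$ have horizon at most $H-t$. A run from $w$ follows the branch to a leaf $\ell$ with probability $y(\ell)/y(w)$. By (1), evaluating $\pi_j$ inspects a state subformula $\phi'$ at position $i$ only if $\operatorname{hor}(\phi')\le H-(t+i)$. The induction hypothesis thus applies at the corresponding node. Consequently, the run satisfies $\pi_j$ iff $\tau(w,\ell)\models\pi_j$. It follows that

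$$\sum_jc_j\Pr\nolimits_w[\pi_j]-c=\Lambda_{w,\theta}(y)/y(w).$$

By coherence, $w\models\theta$ iff $\theta\in\tau(w)$. ∎

**Proof of Lemma 3.3.** The forms $\Lambda_{w,\theta}$ can be computed in polynomial time by evaluating the path subformulas along each branch. For each relevant pair $(w,\theta)$, put $g=\Lambda_{w,\theta}$ if $\theta\in\tau(w)$, and $g=-\Lambda_{w,\theta}$ otherwise. Depending on $\triangleright$ and on whether $\theta\in\tau(w)$, coherence requires either

$$y(w)>0\Rightarrow g(y)\ge0\qquad\text{or}\qquad y(w)>0\Rightarrow g(y)>0.$$

Call the pair $(w,g)$ *strict* in the second case. If $y(w)=0$, then all leaves below $w$ have weight $0$, so $g(y)=0$. Every coherent weighting therefore satisfies $g(y)\ge0$ unconditionally.

Let $C$ be the cone defined by these inequalities, the conditions for a weighting, and the given equations. For a linear form $f$ that is nonnegative on $C$, we can test whether $f$ vanishes on $C$ by testing whether $C\cap\{f\ge1\}$ is empty.

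While there is a strict pair $(w,g)$ such that $g$ vanishes on $C$ but the coordinate $y(w)$ does not, add the equation $y(w)=0$ to $C$. This loses no solution, and it happens at most once per node. Afterwards, reject if the root weight vanishes on $C$.

Otherwise, consider the root weight and all forms $g$ of strict pairs that do not vanish on $C$. For each of them, choose a rational point of $C$ where it is positive. Let $y\in C$ be the sum of these points. Its root weight is positive. If $(w,g)$ is strict and $y(w)>0$, then $g$ does not vanish on $C$, because the loop has stopped. Hence $g(y)>0$, so $y$ is coherent. ∎

**Proof of Lemma 5.2.** All states considered below are reachable within $T+3$ steps, so (L1)–(L3) apply to them.

(1) A successor of a non-node is a non-node. Thus every path to a $t$-node consists of nodes, whose kinds start with $1$ and follow the permitted order.

Assume $\chi_N$. Its first conjunct excludes kind $2$ before time $N$, so all nodes before that time have kind $1$. The second conjunct requires kind $2$ on every path to an $N$-node, so the $N$-node itself has kind $2$. All later nodes then have kind $3$ or $4$. The third conjunct excludes kind $4$ before time $T$, and the fourth forces it at time $T$.

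Conversely, assume that the kinds are given by $\kappa$. Then kinds $2$ and $4$ do not occur before times $N$ and $T$, respectively. At these times, every run is at a node of the respective kind or at a non-node. Hence $\chi_N$ holds.

(2) Within two steps from $s$, vertex states are reached only through the chooser successors of $s$. These are the vertex states in (3), and their total probability is $1/3$.

(3) Within three steps from $s$, outputs are reached only through the vertex states in (3). Such a state, with vertex $(x,y,z)$, moves to $\mathsf{out}(1-e,b,i)$ with probability $(1-x_i)/24$. Averaging gives $\frac13\cdot(1-x_i(s))/24$.

(4) We compute $\Pr_s[\mathsf F^{\le4}\mathsf{out}(e,\mathsf L,i)]$ by distinguishing the first step.

- Runs through a chooser contribute $\frac13\cdot y_i(s)/72$. After their third step, they move to the sink.
- A successor node $s'$ of side $\mathsf L$ has parity $1-e$. By (3), it reaches $\mathsf{out}(e,\mathsf L,i)$ within three further steps with probability $(1-x_i(s'))/72$. These successors together contribute $\frac13\cdot(1-x_i^{\mathsf L}(s))/72$.
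- A successor node of side $\mathsf R$ contributes nothing. Each output that it reaches within three steps has parity $1-e$ or side $\mathsf R$.

The total is $(1+y_i(s)-x_i^{\mathsf L}(s))/216$, which equals $1/216$ iff $y_i(s)=x_i^{\mathsf L}(s)$. The computation for $\mathsf{out}(e,\mathsf R,i)$ is the same, with $z$ and $x^{\mathsf R}$. ∎

**Proof of Lemma 5.4.** Take a Turing machine for the language with a single two-way infinite tape, deterministic in the case of a deterministic class. We may assume that it moves its head in every step and erases its tape before entering its accepting state $q_+$. We may also assume that $q_+$ has no outgoing transitions. These assumptions cost at most a polynomial slowdown. Choose $p$ such that $2^N$ exceeds the running time plus $|w|+2$.

Let $\Gamma$ be the disjoint union of the tape alphabet and the set of states, with $0$ as the blank and $q_0$ as the initial state. Represent a Turing configuration by $(l,qr)$. Here $q$ is the state, $r$ lists the tape from the head to the right, and $l$ lists the rest of the tape from the head to the left.

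Consider a transition from state $q$ to $q'$ that overwrites $a$ by $a'$. If it moves right, it becomes the instruction $(\varepsilon,qa,a',q')$. If it moves left, it becomes the instructions $(b,qa,\varepsilon,q'ba')$ for all tape symbols $b$. Finally, add the idle instruction $(\varepsilon,q_+,\varepsilon,q_+)$, and put $\gamma_+=(\mathbf 0,q_+\mathbf 0)$.

The stack machine simulates the Turing machine step by step and then idles in $\gamma_+$ if the input is accepted. Each stack has height at most $|w|+2$ plus the number of non-idle steps. This gives (1). If the Turing machine is deterministic, then the top two symbols of the second stack and the top symbol of the first determine the applicable instruction. This gives (2). ∎

**Proof of Proposition 6.1.** Take $\Gamma=\{0,1\}$ and the single instruction $(\varepsilon,\varepsilon,1,\varepsilon)$. This machine is deterministic, and its run from the empty stacks consists of the configurations $\gamma_i=(1^i\mathbf 0,\mathbf 0)$.

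Put $x^*=(\operatorname{enc}\gamma_0,\operatorname{enc}\gamma_{2^N})$. Obtain $\Phi'$ from $\Phi_{N,x^*}$ by keeping only the indices $i\le4$ in the last conjunct. The retained thresholds are all $1/72$, so $\Phi'$ has the stated size. It is satisfiable by Propositions 4.5(1) and 5.3(2).

Consider any model of $\Phi'$. The induction in Proposition 5.3(1) still shows that $x(s)\in C_t$ for all $t$-nodes $s$. Call the first $D$-component of a point of $V$ its *source*. For $t\le N$, all points of $C_t$ have their source in $K\times K$. This holds for $\Delta_2(C_{N+1})$ by Lemma 4.3, and it is preserved by convex hulls and composition.

Moreover, if a countable convex combination of points of $K$ with positive coefficients equals $(u_0,u_0^2)$, then all these points equal $(u_0,u_0^2)$. Indeed, the affine function

$$v-2u_0u+u_0^2=\delta(u,v)+(u-u_0)^2$$

is nonnegative on $K$ and vanishes there only at $(u_0,u_0^2)$.

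We claim that for all $t\le N$ and $0\le j<2^t$, there is a $t$-node $s$ such that $x(s)$ has source $\operatorname{enc}\gamma_{j2^{N-t}}$. This holds for $t=0$.

Let $s$ be such a node with $t<N$, and put $i=j2^{N-t}$. Its triple lies in the rule of $\Delta_1$. Hence $y(s)=(\operatorname{enc}\gamma_i,d')$ and $z(s)=(d',d'')$ for some $d',d''\in D$. Since $y(s)\in C_{t+1}$, Proposition 4.5(3) gives $d'=\operatorname{enc}\gamma_{i+2^{N-t-1}}$. By Lemma 5.2(4) and the preceding observation, $x(s')$ has source $\operatorname{enc}\gamma_i$ for every left successor node $s'$ of $s$, and source $d'$ for every right one. This proves the claim for $t+1$.

For $t=N$, we obtain $2^N$ states with distinct values of $x$. ∎

**Proof of Proposition 6.2.** Hardness follows from propositional satisfiability. For membership, let $\pi_1,\dots,\pi_m$ be the path subformulas of the given formula. Their arguments are propositional.

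In a model, each run from the initial state determines a vector in $\{0,1\}^m$ that records which $\pi_j$ it satisfies. The vector of the probabilities of the $\pi_j$ is a convex combination of the vectors that occur. By Carathéodory's theorem, at most $m+1$ of them suffice. Choose one run for each, and restrict its labels to the atoms of the formula.

On each chosen run, mark positions $0$ and $1$. For each formula $\phi\,\mathsf U^{\le k}\phi'$ among the $\pi_j$, also mark the first position $i\le k$ at which $\phi'\vee\neg\phi$ holds, if there is one. Replace the label at each unmarked position by the label at the nearest marked position to its left.

This preserves the initial label and all next-step formulas. It also preserves each until formula. Its marked position is unchanged, and all earlier positions still satisfy $\phi\wedge\neg\phi'$. If it has no marked position, then all positions up to $k$ still satisfy $\phi\wedge\neg\phi'$. The resulting sequence has at most $m+2$ constant blocks, the last of which is infinite. Their starting positions have polynomial length in binary.

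The algorithm guesses at most $m+1$ such compressed sequences with a common initial label. It also guesses truth values for the probabilistic subformulas, and checks that these values and the initial label make the formula true. It computes the Boolean vector of each sequence by inspecting position $1$ and the starts of the blocks. Finally, it tests by linear programming whether some distribution over the sequences yields the guessed truth values. Strict inequalities are handled by maximizing a common slack variable bounded by $1$.

By the above, some guess succeeds if the formula is satisfiable. Conversely, a successful guess gives a model in which the initial state branches according to this distribution and each branch then follows its sequence deterministically. ∎
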